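\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,urlcolor=black,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\conv}{\operatorname{conv}}

\title{When Can Bads be Divided?\\ Tight Hardness and Exact Existence Criteria for Competitive Division of Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study competitive division of chores among agents who have linear disutilities and may refuse some of the chores. Chaudhury, Garg, McGlaughlin and Mehta showed that it is NP-hard to tell whether an equilibrium exists, even up to an approximation factor of $\frac{11}{12}+\delta$. They also gave a sufficient condition for existence. We bring both results to an essentially optimal form.

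First, with $n$ agents of equal earnings, $m$ chores and disutilities in $[1,L]$, an equilibrium with approximation factor $(nmL)^{-1/2}$ is easy to find. Improving this factor by $(nm)^{\delta}$ is NP-hard, even if an exact equilibrium exists. In particular, every constant factor is NP-hard. Second, we attach a simplicial complex $K$ to each instance, and call the instance \emph{robust} if it has an equilibrium no matter which further agents, who refuse nothing, join it. An exchange instance is robust if and only if the Euler characteristic of $K$ is not $1$. An instance with fixed earnings is robust if and only if $K$ or its Alexander dual is not contractible. As a consequence, robustness is undecidable, even with equal earnings.
\end{abstract}

\section{Introduction}

A group of $n$ agents has to share $m$ divisible chores. In a \emph{competitive equilibrium}, each chore carries a wage, every agent earns what she owes in the least painful way, and all the work gets done. If everybody must earn the same amount and can be given any chore, then an equilibrium exists, and it is envy-free and Pareto optimal~\cite{BMSY17}.

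Often, however, an agent cannot be given certain chores. For goods, such restrictions cause little trouble: Gale~\cite{Gale76} gave a simple necessary and sufficient condition for the existence of an equilibrium. Chaudhury, Garg, McGlaughlin and Mehta~\cite{CGMM20,CGMM22a} discovered that chores behave differently. They proved that existence is NP-hard to decide, even if the amount of work done on each chore may be off by a factor of $\frac{11}{12}+\delta$. They also proved existence under two conditions. Condition~1 asks that the graph joining each agent to the chores she accepts be a disjoint union of complete bipartite graphs. Condition~2 asks that ownership of the chores connect these components strongly. As far as we know, the factor $\frac{11}{12}+\delta$ has not been improved, and Condition~1 has not been removed.

An example from~\cite{CGMM20} shows what goes wrong. Two agents must earn one unit each from two chores. Agent~1 accepts only the first chore, and agent~2 has disutilities $1$ and $2$. Somebody must do the second chore, so $p_2\ge 2p_1$. But agent~1 forces $p_1\ge1$, and $p_1+p_2=2$. So there is no equilibrium. Now add an agent who accepts only the \emph{second} chore. Condition~1 still fails, yet $p=(1,2)$ is an equilibrium. In fact, an equilibrium now exists for all values of the disutilities and earnings. These examples suggest two questions.

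\medskip\noindent{\bf Question 1.} How well can an equilibrium be approximated in polynomial time? Is some constant factor achievable?

\medskip\noindent{\bf Question 2.} Which patterns of refusal guarantee that an equilibrium exists?

\medskip
We answer the first question up to a factor of $(nm)^\delta$, and show that no constant is achievable unless $\mathrm{P}=\mathrm{NP}$. We answer the second one exactly for guarantees that survive the arrival of agents who refuse nothing. The answer is topological, and in the case of fixed earnings no algorithm can check it.

\subsection{Model and Notation}

The agents are $[n]$ and the chores are $B=[m]$. Agent $i$ has disutility $d_{ij}\in(0,\infty]$ per unit of chore $j$. She \emph{accepts} the chores in $N_i=\{j: d_{ij}<\infty\}$ and \emph{refuses} the others. We assume $N_i\neq\emptyset$, and we call her \emph{unrestricted} if $N_i=B$. In~\cite{CGMM20} a refusal is written as a disutility of at least a threshold $\tau$. We write $\infty$, as in~\cite{CGMM22b}.

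\begin{problem}[Chore Division in the Exchange Model]\label{prob:ex}\ \\
\textbf{Given:} Disutilities $d_{ij}$ and endowments $w_{ij}\ge0$, with supplies $\sum_i w_{ij}>0$.\\
\textbf{Find:} Prices $p\in\R^m_{>0}$ and an allocation $X\in\R^{n\times m}_{\ge0}$ such that
\begin{enumerate}
\item $X_{ij}>0$ only if $j$ maximizes $p_k/d_{ik}$ over $k\in N_i$,
\item $\sum_j X_{ij}p_j=\sum_j w_{ij}p_j$ for every agent $i$, and
\item $\sum_i X_{ij}=\sum_i w_{ij}$ for every chore $j$.
\end{enumerate}
\end{problem}

A solution is a competitive equilibrium (CE). For $\alpha\in(0,1]$, an \emph{$\alpha$-CE} satisfies 1 and 2, and the amount done of each chore lies between $\alpha$ and $1/\alpha$ times its supply. Agent $i$ \emph{owns} chore $j$ if $w_{ij}>0$.

\begin{problem}[Chore Division with Fixed Earnings]
As in Problem~\ref{prob:ex}, except that every supply is $1$ and agent $i$ has to earn a given amount $e_i>0$.
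\end{problem}

We speak of \emph{equal earnings} if all $e_i$ are $1$. After rescaling, the CE of a fixed-earnings instance are those of the exchange instance with $w_{ij}=e_i$ for all $j$.

An \emph{extension} of an instance $I$ is obtained by adding finitely many unrestricted agents, possibly none. These \emph{entrants} have arbitrary finite disutilities and arbitrary endowments (in the exchange model) or earnings (with fixed earnings). We call $I$ \emph{robust} if every extension of $I$ has a CE.

We write $\Delta$ for the simplex $\{p\ge0:\sum_jp_j=1\}$, $\Delta^\circ$ for its relative interior, $\Delta_S$ for the face spanned by $S\subseteq B$, and $p(S)=\sum_{j\in S}p_j$. The support of $p$ is $\{j:p_j>0\}$. For a simplicial complex $K$ on $B$, the set $|K|\subseteq\Delta$ consists of the points whose support is in $K$. The Euler characteristic of $K$ is $\chi(K)=\sum_{\emptyset\ne S\in K}(-1)^{|S|-1}$, and its Alexander dual is $K^*=\{T\subseteq B:B\setminus T\notin K\}$. The empty space $|\{\emptyset\}|$ is not contractible.

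\subsection{Technical Overview}

\subsubsection{Hardness at Every Approximation Factor}

Our first result locates the threshold of approximability.

\begin{theorem}\label{thm:np}
Consider equal earnings with $n$ agents and $m$ chores, where every chore is accepted by some agent and all finite disutilities lie in $[1,L]$.
\begin{enumerate}
\item[(a)] For every rational $0<\alpha\le(nmL)^{-1/2}$, an $\alpha$-CE exists and can be found in polynomial time.
\item[(b)] Fix $\delta\in(0,\frac12)$ and let $\alpha=(nm)^\delta(nmL)^{-1/2}$. It is NP-hard to distinguish instances that have an exact CE from instances that have no $\alpha$-CE. This holds for every fixed rational $L\ge1$, and also for $L=2^{nm}$.
\end{enumerate}
\end{theorem}

Taking $L=1$ shows that the constant $\frac{11}{12}+\delta$ of~\cite{CGMM20} can be replaced by any positive constant, even when all finite disutilities are equal. Taking $L=2^{nm}$ gives hardness for exponentially small $\alpha$. As in~\cite{CGMM20}, we reduce from 3-SAT. In our gadgets, a large amount of painful work pushes the price of one literal of each variable close to zero. A crowd of agents per clause cannot make a living from such literals alone.

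\subsubsection{Instances that Robustly Admit an Equilibrium}

Call a set $S$ of chores \emph{viable} if every agent who owns a chore in $S$ accepts some chore in $S$. The sets $\emptyset$ and $B$ are viable, and unions of viable sets are viable. The \emph{refusal complex} of an instance is
\[
K=\{S\subseteq B:\ S\text{ contains no nonempty viable set}\}.
\]
It depends only on who accepts and who owns which chores, and entrants do not change it. With fixed earnings everybody owns everything. In that case $S\in K$ if and only if some agent refuses all of $S$, and $T\in K^*$ if and only if $T$ contains no $N_i$.

\begin{theorem}\label{thm:ex}
An exchange instance is robust if and only if $\chi(K)\neq1$. In particular, every exchange instance with $\chi(K)\ne1$ has a CE.
\end{theorem}

\begin{theorem}\label{thm:fi}
An instance with fixed earnings is robust if and only if at least one of $|K|$ and $|K^*|$ is not contractible.
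\end{theorem}

In the two-agent example above, $|K|$ is a point. After the third agent arrives it consists of two points. Conditions 1 and 2 imply $\chi(K)\in\{0,2\}$ (Lemma~\ref{lem:old}), so Theorem~\ref{thm:ex} contains the existence theorems of~\cite{CGMM20,CGMM22a}. It needs no connectivity assumption. For instance, if every agent accepts the chores that she owns, then $K=\{\emptyset\}$, and a CE exists whatever else the agents refuse.

The two criteria differ. Take four chores and four agents who refuse $\{1,2\}$, $\{2,3\}$, $\{1,3\}$ and $\{4\}$, respectively. Then $|K|$ is a circle together with a point. Entrants with fixed earnings can never destroy all equilibria, but entrants with suitable endowments can.

\paragraph{Existence.} In the exchange model, we consider the correspondence that sends prices to the money earned from each chore. Its fixed points in $\Delta^\circ$ are the equilibria, and its other fixed points are equilibria of sub-instances on viable sets. Inclusion--exclusion over the faces of $\Delta$ shows that the equilibria have total index $\pm(\chi(K)-1)$. With fixed earnings, equilibria are limits of critical points of potentials that tend to $-\infty$ on $|K|$. If a potential has no critical point, then its two gradient flows contract $|K|$ and $|K^*|$.

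\paragraph{Non-existence.} We show that entrants can imitate any smooth perturbation of the market. In the exchange model, Hopf's theorem then lets us cancel equilibria of total index zero. With fixed earnings the perturbation must be a gradient, and we cancel critical points with the h-cobordism theorem. The dimensions that this theorem misses are covered by a direct construction for collapsible complexes.

\subsubsection{Undecidability of Robust Existence}

Contractibility cannot be decided by an algorithm, and Theorem~\ref{thm:fi} transfers this fact to chore division.

\begin{theorem}\label{thm:un}
It is undecidable whether a given instance with fixed earnings is robust. This holds even if all its earnings and all its finite disutilities are $1$.
\end{theorem}

Two limits of our results should be noted. The ``only if'' parts of Theorems~\ref{thm:ex} and~\ref{thm:fi} use entrants, and we do not characterize the patterns that guarantee existence for a fixed set of agents. Also, we do not strengthen the PPAD-hardness that~\cite{CGMM20} proves under Conditions 1 and 2, although Remark~\ref{rem:search} gives a counterpart for our condition.

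\subsection{Further Related Work}

For equal earnings without refusals, approximate equilibria can be computed efficiently~\cite{BCM22,CGMM22b}. Exact equilibria with fixed earnings were recently shown to be CLS-complete~\cite{KMN26,LMTYZ26}. In the exchange model, inverse-polynomial approximation is PPAD-hard~\cite{CGMM22b}. All of these results concern instances for which existence is already guaranteed.

We borrow several ideas. Our potential is a smoothed form of the dual Eisenberg--Gale objective of~\cite{CKMN24}; see also~\cite{CJS24}. Index arguments for economies go back to Dierker~\cite{Dierker72}, and Mas-Colell~\cite{MasColell77} proved a converse for goods with general preferences. Lemma~\ref{lem:real} is a statement of Sonnenschein--Mantel--Debreu type for linear chores. It combines the inversion formula for random utility models~\cite{McFadden81} with Mantel's use of unequal endowments~\cite{Mantel76}. The link between populations of linear agents and random utility appears in~\cite{SU24}. The pattern that a degree equals $1-\chi$, while non-contractibility suffices for a variational problem, is familiar from mean field equations~\cite{Malchiodi08}.

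\paragraph{Organization of the Paper.} Section~\ref{sec:np} proves Theorem~\ref{thm:np}. Sections~\ref{sec:suf} and~\ref{sec:nec} prove the two directions of Theorems~\ref{thm:ex} and~\ref{thm:fi}. Section~\ref{sec:un} proves Theorem~\ref{thm:un}.

\section{Complexity of Finding an Approximate Equilibrium}\label{sec:np}

We begin with part (a) of Theorem~\ref{thm:np}.

\begin{lemma}\label{lem:alg}
For rational $0<\alpha\le(nmL)^{-1/2}$, an $\alpha$-CE can be found in polynomial time.
\end{lemma}
\begin{proof}
Put $p_j=\min_i d_{ij}\in[1,L]$. Then $p_j/d_{ij}\le1$ always holds, so each chore $j$ is a best chore for an agent who attains the minimum. Let every agent split her earning equally among her best chores. The money earned from a chore lies in $[1/m,n]$, so the amount done lies in $[1/(mL),n]$. Now divide all prices by $\alpha mL$ and multiply the allocation by $\alpha mL$. The amounts done then lie in $[\alpha,\alpha nmL]\subseteq[\alpha,1/\alpha]$.
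\end{proof}

For part (b), take a formula $\Phi$ with $s$ variables and $t$ clauses of at most three literals each. We include the clause $v\vee\neg v$ for every variable $v$, so $t\ge s$. Let $k$ be a positive integer. We build an instance $E(\Phi)$ with equal earnings, in which all disutilities not listed below are infinite.

\subsection{Variable Gadgets}
A variable $v$ has two \emph{literal chores} $v$ and $\neg v$, and a set $H_v$ of $k$ \emph{heavy chores}. For each $\ell\in\{v,\neg v\}$ there is an agent $a_\ell$. She has disutility $1$ for chore $\ell$ and disutility $L$ for each chore in $H_v$.

\subsection{Clause Gadgets}
Each clause has $k$ identical agents, with disutility $1$ for the literal chores in the clause. In total, $n=2s+kt$ and $m=(k+2)s$, so $k^2\le nm\le9k^2st$.

\begin{lemma}\label{lem:no}
If $\Phi$ is unsatisfiable and $\alpha^2>6/(k^2L)$, then $E(\Phi)$ has no $\alpha$-CE.
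\end{lemma}
\begin{proof}
Suppose that there is one, and fix a variable $v$. Only two agents accept the chores in $H_v$, so at most $2/k$ money is earned from some $h\in H_v$. At least $\alpha$ units of $h$ are done, hence $p_h\le2/(\alpha k)$. Some agent $a_\ell$ works on $h$, and therefore $p_\ell\le p_h/L\le2/(\alpha kL)$. Set this literal $\ell$ to false.

Having done this for every variable, consider a clause whose literals are all false. Its agents earn $k$ from at most three chores. Each of these has price at most $2/(\alpha kL)$ and is done at most $1/\alpha$ times. Thus $k\le6/(\alpha^2kL)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:yes}
If $\Phi$ is satisfiable, then $E(\Phi)$ has a CE.
\end{lemma}
\begin{proof}
Fix a satisfying assignment. If $\ell$ is the false literal of $v$, set $p_\ell=1/(1+kL)$ and $p_h=L/(1+kL)$ for $h\in H_v$. Agent $a_\ell$ is indifferent among these chores. She does all of them and earns $1$.

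Order the true literals $\ell_1,\dots,\ell_s$ greedily: $\ell_r$ is a remaining literal that occurs in the largest number $t_r$ of clauses containing none of $\ell_1,\dots,\ell_{r-1}$. Then $t_1\ge\dots\ge t_s$. Set $p_{\ell_r}=1+kt_r$, and share chore $\ell_r$ equally among $a_{\ell_r}$ and the agents of these $t_r$ clauses. Each of them earns $1$. A clause agent works on the first true literal of her clause, which has the highest price in the clause. Agent $a_{\ell_r}$ receives at least $1$ per unit of disutility, while a heavy chore would give her $1/(1+kL)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Part (a) is Lemma~\ref{lem:alg}. For (b), choose $k$, polynomial in $st$, with $k^{4\delta}>54st$. Then
\[
\alpha^2=\frac{(nm)^{2\delta}}{nmL}\ge\frac{k^{4\delta}}{9k^2stL}>\frac{6}{k^2L},
\]
and Lemmas~\ref{lem:no} and~\ref{lem:yes} apply.
\end{proof}

The reduction also works with a finite threshold. If $\infty$ is replaced by $\tau=(1+kt)(1+kL)$, then no agent in Lemma~\ref{lem:yes} would prefer a refused chore.

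\begin{remark}\label{rem:search}
It is NP-hard to find an $\alpha$-CE, for $\alpha$ as in Theorem~\ref{thm:np}(b), even under the promise $\chi(K)\ne1$. To see this, we compute $\chi(K)-1=\sum_{S\notin K}(-1)^{|S|}$ for $E(\Phi)$. A set $S\notin K$ contains a literal of every clause, and hence of every variable. If it contains both literals of $v$, then $S\cap H_v$ is arbitrary and the terms cancel. If it contains exactly one, then $S\cap H_v$ is an arbitrary nonempty set, and $v$ contributes a factor $(-1)(-1)=1$. So $\chi(K)-1$ is the number of satisfying assignments. Thus the promise holds whenever $\Phi$ is satisfiable, and otherwise there is no $\alpha$-CE to be found.
\end{remark}

\section{Sufficiency of the Conditions}\label{sec:suf}

\subsection{The Exchange Model}\label{sec:sufex}

By a change of units, assume that all supplies in $I$ are $1$. Let $L\ge1$ bound all ratios $d_{ij}/d_{ik}$ with $j,k\in N_i$, and let $\omega$ be the smallest positive endowment. For $\eta\in(0,\frac12]$, obtain $I_\eta$ by multiplying all endowments by $1-\eta$ and adding an unrestricted agent $0$. She owns $\eta$ of every chore and has all disutilities equal to $1$. The viable sets do not change.

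Let $\mathbf{1}_j$ be the $j$-th unit vector. For the instance $I_\eta$ and $p\in\Delta$, define
\[
Y(p)=\sum_i\,(w_i\cdot p)\,\conv\{\mathbf{1}_j: j\text{ maximizes }p_k/d_{ik}\text{ over }k\in N_i\}\ \subseteq\ \Delta .
\]
A vector $y\in Y(p)$ records the money earned from each chore. The correspondence $Y$ is upper semicontinuous and has nonempty compact convex values. Its fixed points in $\Delta^\circ$ are exactly the equilibrium prices of $I_\eta$.

We use the fixed point index of such correspondences; see~\cite{CL69,McLennan18}. A set $E$ of fixed points is \emph{isolated} if it is compact and some neighborhood of it contains no other fixed point.

\begin{fact}\label{fact:index}
Let $C$ be compact and convex, and let $Y$ be an upper semicontinuous correspondence on $C$ whose values are nonempty compact convex subsets of $C$. Each isolated set $E$ of fixed points has an index $\ind_C(Y,E)\in\mathbb{Z}$, which depends only on $Y$ near $E$ and has the following properties.
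\begin{enumerate}
\item It is additive over disjoint unions, and the set of all fixed points has index $1$.
\item It is invariant under homotopies along which $E$ remains the set of all fixed points in a given neighborhood of $E$.
\item If $Y$ maps a neighborhood of $E$ into a compact convex set $C'\subseteq C$, then $\ind_C(Y,E)=\ind_{C'}(Y|_{C'},E)$.
\item If $E$ is in the relative interior of $C$, then the index is the Brouwer degree of $p-Y(p)$ on a small neighborhood of $E$.
\end{enumerate}
\end{fact}

For nonempty $S\subseteq B$ and $T=B\setminus S$, consider the relatively open set
\[
\Omega_S=\{p\in\Delta:\ p_j>0\text{ and }p_j>Lp_k\text{ for all }j\in S,\ k\in T\}.
\]
It contains all points with support $S$.

\begin{observation}\label{obs:gap}
Let $p\in\Omega_S$ and $y\in Y(p)$. If $S$ is viable, then $y(T)\le(1-\eta)p(T)$. Otherwise, $y(T)\ge\frac\omega2\min_{j\in S}p_j$.
\end{observation}
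\begin{proof}
An agent who accepts a chore in $S$ does not work on $T$. Hence $y(T)$ is the total earning of the agents with $N_i\subseteq T$, and agent $0$ is not among them. If $S$ is viable, these agents own only chores in $T$. If not, one of them owns a chore in $S$.
\end{proof}

Let $E_S$ be the set of fixed points of $Y$ with support $S$. By Observation~\ref{obs:gap}, $E_S$ is empty unless $S$ is viable, and for viable $S$ it is the set of all fixed points in $\Omega_S$. So the sets $E_S$ partition the compact set of fixed points into finitely many relatively open pieces. Each of them is therefore isolated.

\begin{lemma}\label{lem:index}
We have $\ind_\Delta(Y,E_B)=(-1)^m(\chi(K)-1)$.
\end{lemma}
\begin{proof}
Let $S\neq\emptyset$ be viable. Restrict $I_\eta$ to the chores in $S$ and to their owners. By viability, each remaining agent still accepts some chore. The correspondence $Y^S$ of this sub-instance agrees with $Y$ on the relative interior of $\Delta_S$. Put $\iota(S)=\ind_{\Delta_S}(Y^S,E_S)$, and put $\iota(S)=0$ if $S$ is empty or not viable.

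We claim that $\ind_\Delta(Y,E_S)=\iota(S)$. For $p\in\Omega_S$, obtain $r(p)\in\Delta_S$ by setting the coordinates in $T$ to zero and renormalizing. By Observation~\ref{obs:gap}, $Y(r(p))\subseteq\Delta_S$. Consider the homotopy $Y_\theta=(1-\theta)Y+\theta\,Y\circ r$ on $\Omega_S$. Every $y\in Y_\theta(p)$ satisfies $y(T)\le(1-\eta)p(T)$. So a fixed point has $p(T)=0$, and at such points $Y_\theta(p)=Y(p)$. Hence the fixed point set is $E_S$ for all $\theta$, and the claim follows from properties 2 and 3.

Property 1 now gives $\sum_{S\subseteq B}\iota(S)=1$. The same argument applies to the sub-instance on any nonempty viable set $S$, whose viable sets are the viable subsets of $S$. Since every set has a largest viable subset, we obtain for all $S\subseteq B$ that
\[
\sum_{S'\subseteq S}\iota(S')=\begin{cases}0&\text{if }S\in K,\\ 1&\text{if }S\notin K.\end{cases}
\]
M\"obius inversion yields $\iota(B)=\sum_{S\notin K}(-1)^{m-|S|}=(-1)^m(\chi(K)-1)$.
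\end{proof}

\begin{lemma}\label{lem:sufex}
If $\chi(K)\ne1$, then $I$ has a CE.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:index}, every $I_\eta$ has a CE with prices $p\in\Delta^\circ$. Let $\Gamma=\max(L,2m/\omega)$. Suppose that two consecutive prices in sorted order have ratio larger than $\Gamma$, and let $S$ consist of the chores above this gap. Then $p\in\Omega_S$ and $\frac\omega2\min_{j\in S}p_j>p(T)>0$. So both cases of Observation~\ref{obs:gap} contradict $p\in Y(p)$. Hence all prices are at least $\Gamma^{1-m}/m$, independently of $\eta$.

Let $\eta\to0$ along a sequence on which the prices and allocations converge. The limit prices are positive, the bundle of agent $0$ tends to zero, and the equilibrium conditions pass to the limit.
\end{proof}

Next, we check that the earlier sufficient conditions are a special case. Under Condition~1, the agents and the chores split into components $1,\dots,d$, and each agent accepts exactly the chores of her component. Condition~2 of~\cite{CGMM20} implies the following, and so does the strong connectivity of the economy graph assumed in~\cite{CGMM22a}.
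\begin{center}
$(\star)$\quad For every $\emptyset\ne C\subsetneq[d]$, some chore of a component in $C$ has an owner outside $C$.
\end{center}

\begin{lemma}\label{lem:old}
Condition 1 and $(\star)$ imply $\chi(K)-1=(-1)^d$.
\end{lemma}
\begin{proof}
Let $S^\circ$ be the largest viable subset of $S$, and let $C(S)$ be the set of components that $S^\circ$ meets. We have $\chi(K)-1=\sum_{S:\,C(S)\ne\emptyset}(-1)^{|S|}$.

Fix $\emptyset\ne C\subsetneq[d]$ and a chore $j$ as in $(\star)$, and suppose that $C(S)=C$. Then $j\notin S^\circ$, so removing $j$ from $S$ does not change $S^\circ$. Now let $U=(S\cup\{j\})^\circ\supseteq S^\circ$. As $S^\circ$ meets the component of $j$, the sets $U\setminus\{j\}$ and $U$ meet the same components. So $U\setminus\{j\}$ is viable and equals $S^\circ$, and hence $C(S\cup\{j\})=C$. Thus adding or removing $j$ pairs off the sets with $C(S)=C$, and their terms cancel.

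Finally, $C(S)=[d]$ holds exactly when $S$ meets every component. These sets contribute $(-1)^d$.
\end{proof}

\subsection{Fixed Earnings}

Normalize the earnings so that $\sum_ie_i=1$. Here $|K|=\{p\in\Delta:p(N_i)=0\text{ for some }i\}$. We use the standard homotopy equivalence
\begin{equation}\label{eq:dual}
\partial\Delta\setminus|K|\simeq|K^*|.
\end{equation}
Indeed, the left side deformation retracts onto the part of the barycentric subdivision that is spanned by the proper subsets of $B$ outside $K$. Complementation identifies this part with the barycentric subdivision of $K^*$.

For an even integer $q\ge2$, define on $\Delta\setminus|K|$
\[
G(p)=\frac1q\sum_ie_i\log\sum_{k\in N_i}\Big(\frac{p_k}{d_{ik}}\Big)^q,
\qquad
X_{ij}(p)=\frac{e_i\,p_j^{q-1}d_{ij}^{-q}}{\sum_{k\in N_i}(p_k/d_{ik})^q},
\]
where $X_{ij}=0$ for $j\notin N_i$. The function $G$ is smooth on a neighborhood of $\Delta\setminus|K|$, is bounded above on $\Delta\setminus|K|$, and tends to $-\infty$ at $|K|$. Its partial derivatives are $x_j=\sum_iX_{ij}\ge0$, and $p\cdot x=1$. Its gradient along the simplex is $g$, where $g_j=x_j-\frac1m\sum_kx_k$. Note that
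\begin{equation}\label{eq:out}
p_j=0\quad\Longrightarrow\quad x_j=0\ \text{ and }\ g_j<0 .
\end{equation}

\begin{lemma}\label{lem:flows}
If $g$ has no zero in $\Delta\setminus|K|$, then $|K|$ and $|K^*|$ are both contractible.
\end{lemma}
\begin{proof}
Each set $\{p\in\Delta:G\ge c\}$ is compact, so $\|g\|$ is bounded away from zero on it.

By~\eqref{eq:out}, the flow of $-g$ stays in $\Delta$. Starting from $\{G\ge c\}$, it reaches the level $c$ at a finite time, which depends continuously on the starting point. So $\Delta$ retracts onto $|K|\cup\{G\le c\}$ for every $c$. For very negative $c$, this set lies in a neighborhood of $|K|$ that retracts onto $|K|$. Thus $|K|$ is a retract of $\Delta$. In particular, it is nonempty and contractible.

The flow of $g$ increases $G$ at a rate bounded away from zero, so it reaches $\partial\Delta$ in finite time. By~\eqref{eq:out} it then leaves $\Delta$ at once, so the hitting time is continuous. Hence $\partial\Delta\setminus|K|$ is a retract of the convex set $\Delta\setminus|K|$. Now apply~\eqref{eq:dual}.
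\end{proof}

\begin{lemma}\label{lem:suffi}
If $|K|$ or $|K^*|$ is not contractible, then $I$ has a CE.
\end{lemma}
\begin{proof}
For every even $q$, Lemma~\ref{lem:flows} gives a point $p$ at which all $x_j$ are equal. As $p\cdot x=1$, they all equal $1$. So $\sum_iX_{ij}=1$ and $\sum_jX_{ij}p_j=e_i$. Let $q\to\infty$ along a sequence on which $(p,X)$ converges. Both equations hold in the limit.

Fix an agent $i$, and let $k\in N_i$ maximize $p_k/d_{ik}$ in the limit. This maximum is positive because $e_i>0$. If $j\in N_i$ is not a maximizer, then along the sequence
\[
X_{ij}=X_{ik}\cdot\frac{d_{ik}}{d_{ij}}\cdot\Big(\frac{p_j/d_{ij}}{p_k/d_{ik}}\Big)^{q-1}\longrightarrow0 .
\]
So in the limit, agents work only on their best chores, and these have positive prices. Since every chore is done, all prices are positive.
\end{proof}

Entrants do not change $K$. Therefore Lemmas~\ref{lem:sufex} and~\ref{lem:suffi} prove the ``if'' parts of Theorems~\ref{thm:ex} and~\ref{thm:fi}.

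\section{Necessity of the Conditions}\label{sec:nec}

Throughout this section $m\ge2$, because $m=1$ gives $K=\{\emptyset\}$. A function is smooth on $\Delta$ if it extends smoothly to a neighborhood of $\Delta$.

\subsection{Entrants with Prescribed Behavior}

The next lemma holds uniformly up to the boundary of the simplex, which is essential for us.

\begin{lemma}\label{lem:real}
Let $z:\Delta\to\R^m$ be smooth with $p\cdot z(p)=0$. There is an integer $M$ with the following property. For every $\eps>0$, there are finitely many unrestricted agents who together own $M$ units of each chore and who do at most
\[
M+z_j(p)+\eps
\]
units of chore $j$, for all $j$, all $p\in\Delta^\circ$ and all choices of optimal bundles.

If $z=\nabla h$ for a smooth function $h$ that is homogeneous of degree $0$, then for every large enough $N$ we can use $N$ agents who own $M/N$ units of each chore.
\end{lemma}

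\begin{proof}
We first treat the case $z=\nabla h$. Put
\[
\Psi(p)=\log\sum_jp_j+\frac{h(p)}M,\qquad \rho=(-1)^{m-1}\partial_1\partial_2\cdots\partial_m\Psi .
\]
On $\Delta$, the logarithm contributes $(m-1)!$ to $\rho$. So for large $M$ we have $\rho>0$ and $|\partial_jh|\le M$ on $\Delta$. Let $\nu$ be the measure on disutility vectors $d\in\Delta^\circ$ that has density $\rho$ with respect to Lebesgue measure on $m-1$ of the coordinates. Chore $j$ is a best chore for the vectors in
\[
R_j(p)=\{d:\ d_k/d_j\ge p_k/p_j\text{ for all }k\}.
\]

To compute $\nu(R_j(p))$, substitute $u=d/d_j$. The Jacobian is $(\sum_ku_k)^{-m}$, and $\rho$ is homogeneous of degree $-m$. So we must integrate $\rho(u)$ over the set where $u_j=1$ and $u_k\ge p_k/p_j$ for $k\neq j$. We integrate one variable at a time. The terms at infinity vanish, since the derivatives of $\Psi$ of order $r\ge1$ are homogeneous of degree $-r$ and bounded on $\Delta$. This gives
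\[
\nu(R_j(p))=(\partial_j\Psi)(p/p_j)=p_j\Big(1+\frac{\partial_jh(p)}M\Big).
\]
The regions overlap in null sets and $p\cdot\nabla h=0$. Summing over $j$ therefore shows that $\nu$ is a probability measure.

Let $\gamma=\eps/(3M)$. Choose $t>0$ so that $\{d:\min_kd_k\ge t\}$ has measure at least $1/(1+\gamma)$, and let $\nu'\le(1+\gamma)\nu$ be $\nu$ conditioned on this set. The sets $R_j(p)$ are orthants in the coordinates $d_k/d_j$. By the multivariate Glivenko--Cantelli theorem, for every large $N$ there are $N$ points of this set whose empirical measure is within $\gamma t/m$ of $\nu'$ on all $R_j(p)$. These points are the disutility vectors of our agents.

If one of the points lies in $R_j(p)$, then $p_j\ge t\max_kp_k\ge t/m$. Hence, in all cases, the fraction of the agents for whom $j$ is a best chore is at most
\[
(1+\gamma)\,\nu(R_j(p))+\gamma p_j\ \le\ p_j\Big(1+\frac{\partial_jh(p)+\eps}M\Big).
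\]
Consequently, if the agents have equal earnings with total $bM$, they do at most $b\,(M+\partial_jh+\eps)$ units of chore $j$. Giving each of them $M/N$ units of every chore makes $b=1$, which settles the case $z=\nabla h$.

For general $z$, extend each $z_k$ homogeneously of degree $0$. Build one group of agents for each function $h=-z_k$, with a common $M$. Group $k$ owns $M$ units of chore $k$, shared equally, and nothing else. So it has $b=p_k$, and together the groups do at most $M-\sum_kp_k\partial_jz_k+\eps$ units of chore $j$. Differentiating $\sum_kp_kz_k=0$ gives $-\sum_kp_k\partial_jz_k=z_j$.
\end{proof}

\subsection{The Exchange Model}

\begin{lemma}\label{lem:necex}
If $\chi(K)=1$, then some extension of $I$ has no CE.
\end{lemma}
\begin{proof}
Let $Y$ be the correspondence of $I_{1/2}$ from Section~\ref{sec:sufex}, and let $\mathcal H=\{u\in\R^m:\sum_ju_j=0\}$. Choose a closed ball $Q\subseteq\Delta^\circ$, for example a shrunken copy of $\Delta$, that contains the compact set $E_B$ in its interior.

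For $p\in\Delta^\circ\setminus E_B$, the compact convex set $p-Y(p)\subseteq\mathcal H$ is strictly separated from $0$. By upper semicontinuity and a partition of unity, there is a continuous field $a:\Delta^\circ\setminus E_B\to\mathcal H$ such that $a(p)\cdot(p-y)>0$ for all $y\in Y(p)$. The linear homotopy between $a$ and $p-Y(p)$ has no zero on $\partial Q$. So by Lemma~\ref{lem:index} and property 4 of Fact~\ref{fact:index}, $a$ has degree $0$ on $\partial Q$. Hopf's theorem says that a map of degree $0$ from the boundary of a ball to a sphere of the same dimension extends over the ball. (For $m=2$, degree $0$ means that $a$ has the same sign at both ends of $Q$.) Hence we can redefine $a$ inside $Q$ so that it is continuous and nowhere zero on $\Delta^\circ$.

Another partition of unity gives a smooth, compactly supported $v:\Delta^\circ\to\mathcal H$ with $a\cdot v\ge0$ everywhere and $a\cdot v>0$ on $Q$. After multiplying $v$ by a large constant, we have
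\begin{equation}\label{eq:hopf}
a(p)\cdot(p-y+v(p))>0\qquad\text{for all }p\in\Delta^\circ,\ y\in Y(p).
\end{equation}
Apply Lemma~\ref{lem:real} to $z_j=-v_j/p_j$, and add the resulting agents to $I_{1/2}$. After doubling all endowments, this is an extension of $I$.

Suppose that it has a CE for every $\eps>0$. Let $p\in\Delta^\circ$ be its prices, and let $y\in Y(p)$ be the money earned by the agents of $I_{1/2}$. Clearing chore $j$ requires $M+1\le y_j/p_j+M+z_j+\eps$, that is,
\begin{equation}\label{eq:clear}
y\ge(1-\eps)p+v(p).
\end{equation}
Let $\eps\to0$ along a sequence with $(p,y)\to(p^*,y^*)$. Then $y^*\in Y(p^*)$ and $y^*\ge p^*+v(p^*)$. Both sides sum to $1$, so they are equal.

By~\eqref{eq:hopf}, $p^*$ lies on $\partial\Delta$, and so $v$ vanishes near $p^*$. Thus $p^*$ is a fixed point of $Y$, and its support $S\ne B$ is viable. Let $T=B\setminus S$. For small $\eps$, Observation~\ref{obs:gap} and~\eqref{eq:clear} give $(1-\eps)p(T)\le y(T)\le\frac12p(T)$. This contradicts $p(T)>0$.
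\end{proof}

This completes the proof of Theorem~\ref{thm:ex}.

\subsection{Fixed Earnings}

For a smooth function $F$ on $\Delta$, put
\[
z_j(p)=\partial_jF(p)-p\cdot\nabla F(p).
\]
On $\Delta$, this is the gradient of $h(p)=F(p/\sum_kp_k)$, and $p\cdot z=0$. Call $p$ \emph{stationary} for $F$ if $z(p)\ge0$. At such a point $p_jz_j=0$ for all $j$. In $\Delta^\circ$, the stationary points are the critical points of $F|_\Delta$.

A \emph{$K$-polynomial} is a polynomial with nonnegative coefficients in which no monomial has its set of variables in $K$. It vanishes on $|K|$.

\begin{observation}\label{obs:poly}
Let $F$ be a $K$-polynomial of degree at most $D$, and let $B\setminus T\in K$. On $\Delta$, we have
\[
\sum_{j\in T}p_j\partial_jF\ge F,\qquad p\cdot\nabla F\le DF,\qquad \sum_{j\in T}p_jz_j\ge\big(1-D\,p(T)\big)F .
\]
\end{observation}
\begin{proof}
Every monomial contains a variable from $T$, which gives the first inequality. The second is Euler's identity applied to each monomial. The third follows from the first two.
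\end{proof}

Call a smooth function $F$ on $\Delta$ an \emph{obstruction} for $K$ if it coincides with a $K$-polynomial near $|K|$ and has no stationary point in $\Delta\setminus|K|$.

\begin{lemma}\label{lem:obst}
If $K$ has an obstruction, then some extension of $I$ with fixed earnings has no CE.
\end{lemma}
\begin{proof}
Assume $\sum_ie_i=1$. Multiply all earnings in $I$ by $\eps$, and add the agents given by Lemma~\ref{lem:real} for $z=\nabla h$ and error $\eps^2$. Up to scaling, this is an extension of $I$ with fixed earnings. In its exchange form, all supplies are $M+\eps$.

Suppose that it has a CE for every $\eps>0$. Let $p\in\Delta^\circ$ be the prices, and let $\eps y_j$ be the money that the agents of $I$ earn from chore $j$. Clearing requires $M+\eps\le\eps y_j/p_j+M+z_j+\eps^2$. In other words,
\[
u_j:=p_jz_j(p)+\eps(y_j-p_j)+\eps^2p_j\ \ge\ 0 .
\]
Note that $\sum_ju_j=\eps^2$. Let $\eps\to0$ along a sequence with $p\to p^*$.

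Suppose first that $p^*\notin|K|$. Then each agent of $I$ accepts a chore whose price stays bounded away from zero, so she works only on such chores. Hence all $y_j/p_j$ are bounded. Dividing $u_j\ge0$ by $p_j$ gives $z(p^*)\ge0$, a contradiction.

Otherwise $p^*(T)=0$, where $T=N_i$ for some agent $i$. For small $\eps$, Observation~\ref{obs:poly} gives $\sum_{j\in T}p_jz_j\ge0$. Then $u(T)\le\eps^2$ implies $y(T)\le p(T)+\eps\to0$. But agent $i$ earns only from $T$, so $y(T)\ge e_i>0$, again a contradiction.
\end{proof}

It remains to construct obstructions, which we do in two ways. An elementary collapse deletes two faces $V\subset V'$, where $V'$ is the only face that properly contains $V$. A complex is \emph{collapsible} if such steps reduce it to a vertex.

\begin{lemma}\label{lem:coll}
If $K^*$ is collapsible, then $K$ has an obstruction.
\end{lemma}
\begin{proof}
Collapse $K^*$ to a vertex, and then delete that vertex together with $\emptyset$. Passing to Alexander duals, we get complexes $K=K_0\subset K_1\subset\dots\subset K_R=2^B$ in which each $K_r\setminus K_{r-1}$ consists of two sets of the form $U$ and $U\cup\{v\}$. By downward induction, we construct multilinear $K_r$-polynomials $F_r$ that are positive on $\Delta\setminus|K_r|$ and have no stationary point there. We start with $F_R=0$, and $F_0$ will be the obstruction.

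Given $F_r$, put $F_{r-1}=F_r+\theta\prod_{j\in U}p_j$ for some $\theta>0$. This is a $K_{r-1}$-polynomial, and it is positive on $\Delta\setminus|K_{r-1}|$. Suppose that it has a stationary point $p^\theta\notin|K_{r-1}|$ for every $\theta$. Let $\theta\to0$ along a sequence with $p^\theta\to p^*$.

By Observation~\ref{obs:poly}, $p^\theta(T)\ge1/m$ whenever $B\setminus T\in K_{r-1}$. Hence $p^*\notin|K_{r-1}|$. On the other hand, $p^*$ is stationary for $F_r$, so $p^*\in|K_r|$. Therefore the support of $p^*$ is $U$ or $U\cup\{v\}$, and $p^*\cdot\nabla F_r(p^*)=0$.

Take a chore $u\notin U\cup\{v\}$. Then $U\cup\{u\}\notin K_r$, since otherwise this set, and with it $U$, would be in $K_{r-1}$. So $F_r$ has a monomial whose variables lie in $U\cup\{u\}$. It must contain $u$, because $U\in K_r$. Hence $\partial_uF_r(p^*)>0$. For small $\theta$, the function $F_{r-1}$ thus has $z_u(p^\theta)>0$, which forces $p^\theta_u=0$.

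So $p^\theta$ is supported in $U\cup\{v\}$. Every monomial of $F_r$ has a variable outside this set, so $F_r$ contributes nothing to $z_v(p^\theta)$. We get $z_v(p^\theta)=-\theta|U|\prod_{j\in U}p^\theta_j$. This is negative, because $U\neq\emptyset$ and $p^\theta$ is close to $p^*$. So $p^\theta$ is not stationary, a contradiction.
\end{proof}

We need two published results.

\begin{fact}[Bagchi and Datta~{\cite[Theorem 1]{BD05}}]\label{fact:bd}
Every $\mathbb{Z}_2$-acyclic simplicial complex with at most $7$ vertices is collapsible. In particular, this applies to contractible complexes.
\end{fact}

\begin{fact}[Relative h-cobordism theorem, Smale~\cite{Smale62}]\label{fact:h}
Let $V$ be a compact simply connected smooth manifold with corners, of dimension at least $6$. Suppose that its boundary consists of two disjoint faces $V_0$ and $V_1$, together with a side $\partial V_0\times[0,1]$ that joins $\partial V_0$ to $\partial V_1$. If the inclusions of $V_0$ and $V_1$ into $V$ are homotopy equivalences, then $V$ is diffeomorphic to $V_0\times[0,1]$. The diffeomorphism can be chosen to agree near the side with a given product structure.
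\end{fact}

\begin{lemma}\label{lem:hcob}
If $m\ge8$ and both $|K|$ and $|K^*|$ are contractible, then $K$ has an obstruction.
\end{lemma}

\begin{proof}
We start from the $K$-polynomial
\[
P(p)=\sum_{S\notin K}\prod_{j\in S}p_j^2 ,
\]
whose zero set in $\Delta$ is $|K|$. Let $z$ be defined from $P$, let $g$ be the gradient of $P$ along the simplex, and let $b$ be the barycenter of $\Delta$. We confine the stationary points of $P$ outside $|K|$ to a region $W$, show that $W$ is an h-cobordism, and then modify $P$ inside $W$.

\paragraph{The region $W$.} By compactness, there is $c>0$ such that each $p\in\Delta$ with $P(p)\le3c$ satisfies $p(T)<1/(2m^2)$ for some $T$ with $B\setminus T\in K$. In particular $P(b)>3c$. Wherever $0<P\le3c$, Observation~\ref{obs:poly} with $D=2m$ gives
\begin{equation}\label{eq:low}
\sum_jp_jz_j^2>0
\qquad\text{and}\qquad
g\cdot(b-p)\ \ge\ \Big(\frac1{m\,p(T)}-2m\Big)P\ >\ 0 .
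\end{equation}

Let $\pi(p)=\prod_jp_j$. For $p\in\Delta^\circ\setminus\{b\}$ we have $\nabla\log\pi\cdot(b-p)=\frac1m\sum_j1/p_j-m>0$. So for small $t>0$, the set $\Sigma=\{\pi=t\}$ is a smooth sphere, and radial projection from $b$ is a homeomorphism $\partial\Delta\to\Sigma$. It tends uniformly to the identity as $t\to0$. Let $f:\partial\Delta\to\R$ be this projection followed by $P$.

If $p_j=0$ and $P(p)>0$, then $\partial_jP=0$, so $z_j<0$ and $g_j<0$. By compactness, there is $\theta>0$ such that $g_j\le-\theta$ whenever $p_j\le\theta$ and $P\ge c/3$. We can therefore fix $t$ so small that $|f-P|\le c/6$ on $\partial\Delta$ and
\begin{equation}\label{eq:top}
g\cdot\nabla\log\pi=\sum_jg_j/p_j<0\qquad\text{wherever }0<\pi\le t\text{ and }P\ge c/3 .
\end{equation}
Define
\[
W=\{p\in\Delta:P\ge c,\ \pi\ge t\},\qquad W_0=W\cap\{P=c\},\qquad W_1=W\cap\Sigma .
\]
By~\eqref{eq:low},~\eqref{eq:top} and the fact that $z_j<0$ when $p_j=0$, all stationary points of $P$ outside $|K|$ lie in the interior of $W$.

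The restriction $P|_\Sigma$ has no critical value in $[c/3,3c]$. Indeed, at such a critical point $g$ would be a multiple of the gradient of $\pi$ along the simplex. The multiple would be positive by~\eqref{eq:low} and negative by~\eqref{eq:top}. So $W$ is a compact manifold with corners of dimension $m-1$, whose faces $W_0$ and $W_1$ meet transversally along their common boundary. The field $g$ points strictly inwards along $W_0$ and strictly outwards along $W_1$.

\begin{claim}
The spaces $W$, $W_0$ and $W_1$ are contractible.
\end{claim}
\begin{proof}
Follow a ray from $b$ through $\Delta^\circ$. The function $\pi$ decreases along it. By~\eqref{eq:low}, $P$ decreases strictly once it is at most $3c$. So $W$ is star-shaped, and radial projection identifies $W_0$ with $\{f\le c\}$ and $W_1$ with $\{f\ge c\}$.

For $0<s\le3c$, put $A_s=\partial\Delta\cap\{P\le s\}$ and $C_s=\partial\Delta\cap\{P\ge s\}$. The field $(p_jz_j)_j$ is tangent to every face of $\Delta$. The derivative of $P$ along it is $\sum_jp_jz_j^2$, which is positive wherever $0<P\le3c$. Its flow retracts $\partial\Delta\setminus|K|$ onto $C_s$, so $C_s$ is contractible by~\eqref{eq:dual}. The reverse flow deforms $A_s$ into $A_{s'}$ for any $0<s'<s$. For small $s'$, this set lies in a neighborhood of $|K|$ that deforms onto $|K|$ within $A_s$. So $A_s$ is contractible too.

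Finally, we have
\[
\{f\le c\}\subseteq A_{2c}\subseteq\{f\le3c\}
\qquad\text{and}\qquad
\{f\ge c\}\subseteq C_{c/2}\subseteq\{f\ge c/3\}.
\]
In each chain the last set retracts onto the first, because $P|_\Sigma$ has no critical value in $[c/3,3c]$. So the first set is a retract of the contractible set in the middle.
\end{proof}

\paragraph{A flow from $W_0$ to $W_1$.} Consider the trajectories of $g$ that start in a thin collar of $\partial W_0$ in $W_0$. They reach $W_1$ after a short time, and they fill a neighborhood of the corner $W_0\cap W_1$ in $W$. Delete those that start in the half of the collar next to the corner. What remains is a manifold $V$ as in Fact~\ref{fact:h}, and the trajectories from the other half of the collar give a product structure near its side. The manifolds $V$, $V_0$ and $V_1$ are deformation retracts of $W$, $W_0$ and $W_1$, so they are contractible. Hence $V\cong V_0\times[0,1]$.

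Take the vector field along the factor $[0,1]$, rescale it to equal $g$ near the side, and extend it by $g$ over the deleted part. This gives a field $g'$ on $W$, transversal to both faces, all of whose trajectories run from $W_0$ to $W_1$. In a thin collar $\{t\le\pi\le t'\}$ of $W_1$, both $g$ and $g'$ strictly decrease $\pi$. Interpolating between them in this collar, we can assume that $g'=g$ near $W_1$. All trajectories still run from $W_0$ to $W_1$.

\paragraph{The obstruction.} The derivative of $P$ along $g'$ is positive near $W_0$, which is a level set of $P$. It is also positive near $W_1$, where it equals $\|g\|^2$. A trajectory away from the corner starts at $P=c$ and ends at $P>c$. So on a thin tube of trajectories around it, there is a smooth function that has positive derivative along $g'$ and equals $P$ near both ends. On the short trajectories near the corner, $P$ itself is such a function.

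Cover $W_0$ by the starting sets of the short trajectories and of finitely many tubes. Combine the corresponding functions by a partition of unity on $W_0$, extended to be constant along trajectories. The result $F$ has positive derivative along $g'$ throughout $W$, and it equals $P$ near $\partial W$. Set $F=P$ outside $W$. Then $F$ is smooth, equals $P$ near $|K|$, and has no stationary point outside $|K|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fi}]
The ``if'' part follows from Lemma~\ref{lem:suffi}. Suppose now that $|K|$ and $|K^*|$ are both contractible. If $m\le7$, then $K$ has an obstruction by Fact~\ref{fact:bd} and Lemma~\ref{lem:coll}. If $m\ge8$, it has one by Lemma~\ref{lem:hcob}. In both cases, Lemma~\ref{lem:obst} gives an extension without a CE.
\end{proof}

\begin{remark}
The criterion is also exact for equal earnings. Let $I$ have equal earnings and fail the criterion. In Lemma~\ref{lem:obst}, take $\eps$ rational, and choose the number $N$ of entrants so that $\eps N/(nM)$ is an integer. Split each original agent into this many identical copies. The result is an instance with equal earnings, the same refusal complex, and no CE.
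\end{remark}

\section{Undecidability of Robust Existence}\label{sec:un}

We reduce from the following problem.

\begin{fact}[Novikov, see~{\cite[\S10]{VKF74}} and~{\cite[Appendix]{Tancer16}}]\label{fact:nov}
No algorithm decides whether a given finite simplicial complex is contractible.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:un}]
Let $K$ be a finite simplicial complex. The chores are the vertices of $K$ together with four additional chores. For each maximal face $S$ of $K$, create an agent who refuses exactly the chores in $S$. All earnings and all finite disutilities are $1$. The refusal complex of this instance is $K$.

If $|T|\le3$, then $B\setminus T$ contains an additional chore, so $T\in K^*$. Thus $K^*$ has a complete $2$-skeleton and is simply connected. Suppose that $|K|$ is contractible. By Alexander duality~\cite{BT09}, all reduced integral homology groups of $K^*$ vanish. By the theorems of Hurewicz and Whitehead, $|K^*|$ is contractible as well.

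Theorem~\ref{thm:fi} now shows that the instance is robust if and only if $|K|$ is not contractible. Fact~\ref{fact:nov} completes the proof.
\end{proof}

\begin{remark}
For a given number of entrants, the existence of an extension without a CE is a first-order statement about the real numbers, and so it is decidable by Tarski's theorem. Hence the number of entrants needed to destroy all equilibria of a non-robust instance is not bounded by any computable function of the instance.
\end{remark}

\end{document}
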